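# Parabolic induction and the Yangian coproduct: a proof by one triangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Nazarov studied a functor from $\mathfrak{gl}_m$-modules to modules over the Yangian $\mathrm Y(\mathfrak{gl}_n)$. They proved that, after taking coinvariants, it turns parabolic induction into the tensor product. We give a short proof of their theorem in full generality. The Yangian acts by a matrix $1+X(u+\Omega)^{-1}D$, in which each of $X$, $\Omega$, $D$ is a homomorphism of Lie algebra modules. One can therefore pass to coinvariants before inverting. There $\Omega$ becomes block triangular, and the inverse of a triangular matrix gives the coproduct. The only outside result used is the Poincaré–Birkhoff–Witt theorem.

## 1. The theorem

All vector spaces are complex, and $n\ge1$ is fixed. The Yangian $\mathrm Y(\mathfrak{gl}_n)$ is generated by the coefficients of the series $T_{ij}(u)=\delta_{ij}+\sum_{s\ge1}T_{ij}^{(s)}u^{-s}$, where $1\le i,j\le n$, subject to

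$$
(u-v)\,[T_{ij}(u),T_{kh}(v)]=T_{kj}(u)T_{ih}(v)-T_{kj}(v)T_{ih}(u). \tag{1}
$$

Tensor products of its modules are formed with the coproduct $T_{ij}(u)\mapsto\sum_kT_{ik}(u)\otimes T_{kj}(u)$. We write $T(u)$ for the matrix $(T_{ij}(u))$. All inverses and shifts below are expanded as formal series in $u^{-1}$.

**The functor.** Let $P_r$ be the polynomial ring in the variables $x_{ai}$, where $1\le a\le r$ and $1\le i\le n$. Put $\partial_{ai}=\partial/\partial x_{ai}$. The matrix unit $E_{ab}\in\mathfrak{gl}_r$ acts on $P_r$ as $\sum_kx_{ak}\partial_{bk}$.

For a $\mathfrak{gl}_r$-module $M$, let $\mathcal E_r(M)=M\otimes P_r$, with the diagonal action of $\mathfrak{gl}_r$. Define three matrices of operators on this space, of sizes $n\times r$, $r\times r$ and $r\times n$:

$$
X_{ia}=1\otimes x_{ai},\qquad \Omega_{ab}=E_{ba}\otimes1,\qquad D_{bj}=1\otimes\partial_{bj}.
$$

The Yangian acts on $\mathcal E_r(M)$ by

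$$
T(u)=1+X(u+\Omega)^{-1}D. \tag{2}
$$

Thus $T_{ij}^{(s+1)}$ acts as

$$
(-1)^s\sum_{c_0,\dots,c_s}E_{c_1c_0}E_{c_2c_1}\cdots E_{c_sc_{s-1}}\otimes x_{c_0i}\partial_{c_sj},
$$

which is the action of [KN1, Proposition 1.3]. The statement of the theorem presupposes that (2) commutes with $\mathfrak{gl}_r$ and satisfies (1). The first fact is proved in Step 1 below. The second is not used in our argument, but we verify it in the Appendix for completeness.

For $z\in\mathbb C$, let $\mathcal E_r^z(M)$ be the same $\mathfrak{gl}_r$-module, with $u$ replaced by $u-z$ on the right side of (2).

**Parabolic induction.** Write

$$
\mathfrak{gl}_{m+l}=\mathfrak q\oplus(\mathfrak{gl}_m\oplus\mathfrak{gl}_l)\oplus\mathfrak q',
$$

where $\mathfrak q$ is spanned by the $E_{ba}$, and $\mathfrak q'$ by the $E_{ab}$, with $a\le m<b$. Let $V$ be a $\mathfrak{gl}_m$-module and $U$ a $\mathfrak{gl}_l$-module. Let $\mathfrak q'$ act on $V\otimes U$ by zero, and induce from $\mathfrak{gl}_m\oplus\mathfrak{gl}_l\oplus\mathfrak q'$ to $\mathfrak{gl}_{m+l}$. The resulting module is denoted by $V\boxtimes U$. The space of coinvariants of a $\mathfrak q$-module $W$ is $W_{\mathfrak q}=W/\mathfrak qW$.

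**Theorem** (Khoroshkin–Nazarov [KN1, Theorem 2.1]). *For arbitrary modules $V$ and $U$, there is an isomorphism*

$$
\mathcal E_{m+l}(V\boxtimes U)_{\mathfrak q}\;\cong\;\mathcal E_m(V)\otimes\mathcal E_l^{\,m}(U)
$$

*of bimodules over $\mathrm Y(\mathfrak{gl}_n)$ and $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$.*

## 2. Earlier proofs, and what is new

I know of two earlier routes to the theorem.

**The direct route.** The proof in [KN1] first inverts the full matrix $u+\Omega$ over the enveloping algebra, using noncommutative Schur complements. It proves a commutation identity involving the trace $Z(u)$ of the inverse of the upper left block. It then evaluates the four blocks of the inverse one at a time. Only at the end does it pass to coinvariants, where the terms containing $Z(u)$ cancel. The same method gives the skew version in [KN2], and Shapiro [S] transports it to other oscillator modules.

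**The Hecke algebra route.** Khoroshkin and Nazarov later proved an analogue for the degenerate affine Hecke algebras [KN3, Theorem 1.3]. It identifies $\big((\mathbb C^{m+l})^{\otimes N}\otimes(V\boxtimes U)\big)_{\mathfrak q}$ with a direct sum of induced modules. They remark that the theorem above can be derived from it by using the Drinfeld functor. For Verma modules, this route goes back to Arakawa and Suzuki [AS].

This route avoids $Z(u)$, but it needs the Hecke algebra action and the identification of the induced modules. It also needs a second theorem, namely that the Drinfeld functor turns induction into the tensor product (see [D], [A]). The Yangian coproduct enters only through that second theorem.

**What is new.** The contribution of this note is the proof. Its idea is to apply the coinvariants functor separately to the three maps $X$, $\Omega$, $D$ in (2). This reduces the comparison of all the Yangian generators to one calculation, formula (4), which is linear in the $E_{ab}$. No Schur complements, trace series, filtrations, symmetric groups, Hecke algebras or Drinfeld functor are needed.

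The individual ingredients have precedents. Step 2 is a standard fact about induced modules. The device in (4), moving an element of $\mathfrak q$ across the tensor sign, is used in both earlier routes. In [KN3] it is applied to Casimir operators and produces the shift by $m$, as it does here. Step 4 is the formula for the cascade connection of two linear systems [BGK]. For matrices with commuting entries, the same triangular matrix appears in connection with the Yangian coproduct in the work of Moosavian and Zhou [MZ, Section 2].

## 3. Proof of the theorem

Put $r=m+l$, $P=P_r$, $L=V\otimes U$, $M=V\boxtimes U$ and $W=M\otimes P$.

### Step 1. The three matrices are module homomorphisms

Regard a matrix $A$ of operators on $W$ as the linear map $w\otimes e_b\mapsto\sum_aA_{ab}w\otimes e_a$, where the $e_a$ are standard basis vectors. Matrix multiplication is then composition, and we have maps

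$$
W\otimes\mathbb C^n\xrightarrow{\ D\ }W\otimes\mathbb C^r\xrightarrow{\ \Omega\ }W\otimes\mathbb C^r\xrightarrow{\ X\ }W\otimes\mathbb C^n .
$$

Let $\mathfrak{gl}_r$ act *trivially* on $\mathbb C^n$ and *naturally* on $\mathbb C^r$. Then all three maps are $\mathfrak{gl}_r$-homomorphisms.

To see this, let $g=E_{cd}$ be regarded as a numerical $r\times r$ matrix, and let $\hat g$ be its diagonal action on $W$. Then

$$
[\hat g,X_{ia}]=\delta_{ad}X_{ic},\qquad
[\hat g,\Omega_{ab}]=\delta_{bd}\Omega_{ac}-\delta_{ac}\Omega_{db},\qquad
[\hat g,D_{bj}]=-\delta_{bc}D_{dj}. \tag{3}
$$

In matrix form, these relations say that $\hat gX=X(\hat g+g)$, that $(\hat g+g)\Omega=\Omega(\hat g+g)$, and that $(\hat g+g)D=D\hat g$, as required. This step is valid for every $\mathfrak{gl}_r$-module $M$, and it shows that (2) commutes with $\mathfrak{gl}_r$.

### Step 2. Pass to coinvariants

For every $\mathfrak{gl}_r$-module $F$, the inclusion $L\subset M$ induces an isomorphism of $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$-modules

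$$
L\otimes F\xrightarrow{\ \sim\ }(M\otimes F)_{\mathfrak q}.
$$

The map is equivariant because $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$ preserves $L$ and normalizes $\mathfrak q$. For bijectivity, make $F$ a right module over the enveloping algebra $\mathcal U(\mathfrak q)$ by setting $f\cdot q=-qf$ for $q\in\mathfrak q$. Then $(M\otimes F)_{\mathfrak q}=F\otimes_{\mathcal U(\mathfrak q)}M$ by definition. This equals $F\otimes L$, since $M=\mathcal U(\mathfrak q)\otimes L$ by the Poincaré–Birkhoff–Witt theorem.

Taking $F=P$, $P\otimes\mathbb C^n$ and $P\otimes\mathbb C^r$, we identify

$$
W_{\mathfrak q}=L\otimes P,\qquad
(W\otimes\mathbb C^n)_{\mathfrak q}=L\otimes P\otimes\mathbb C^n,\qquad
(W\otimes\mathbb C^r)_{\mathfrak q}=L\otimes P\otimes\mathbb C^r .
$$

By Step 1, each of $X$, $\Omega$, $D$ induces a map on coinvariants. Since $X$ and $D$ do not act on the factor $M$, their induced maps are given by the same matrices $X$ and $D$. Let $\overline\Omega$ be the map induced by $\Omega$. Then $X\Omega^sD$ induces $X\overline\Omega{}^{\,s}D$ for every $s\ge0$. Since $\mathbb C^n$ is a trivial module, this means that the Yangian acts on $W_{\mathfrak q}$ by

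$$
\overline T(u)=1+X(u+\overline\Omega)^{-1}D .
$$

### Step 3. The map $\overline\Omega$ is triangular

According to $\mathbb C^r=\mathbb C^m\oplus\mathbb C^l$, write $X=(X_1\ \,X_2)$ and $D=\binom{D_1}{D_2}$. Let $\Omega_1=(E_{ba})_{a,b\le m}$ and $\Omega_2=(E_{ba})_{a,b>m}$, with entries acting on $V$ and $U$ respectively.

For $y\in L$ and $f\in P$, we have

$$
\Omega(y\otimes f\otimes e_b)=\sum_aE_{ba}y\otimes f\otimes e_a .
$$

The terms with $a$ and $b$ in the same block give $\Omega_1$ and $\Omega_2$. The terms with $b\le m<a$ vanish, because $\mathfrak q'L=0$. In the remaining terms $a\le m<b$, so $E_{ba}\in\mathfrak q$. Hence $E_{ba}(y\otimes f\otimes e_a)$ is zero in the coinvariants, that is,

$$
E_{ba}y\otimes f\otimes e_a\;\equiv\;-\,y\otimes\sum_kx_{bk}\partial_{ak}f\otimes e_a\;-\;y\otimes f\otimes e_b . \tag{4}
$$

Here $\sum_kx_{bk}\partial_{ak}=(D_1X_2)_{ab}$, because $a\ne b$. The last term of (4) occurs once for each of the $m$ values of $a$. Therefore

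$$
\overline\Omega=\begin{pmatrix}\Omega_1&-D_1X_2\\[2pt]0&\Omega_2-m\end{pmatrix}.
$$

### Step 4. Invert

Put $R_1=(u+\Omega_1)^{-1}$ and $R_2=(u-m+\Omega_2)^{-1}$. Then

$$
\overline T(u)=1+\begin{pmatrix}X_1&X_2\end{pmatrix}
\begin{pmatrix}R_1&R_1D_1X_2R_2\\[2pt]0&R_2\end{pmatrix}
\begin{pmatrix}D_1\\[2pt]D_2\end{pmatrix}
=(1+X_1R_1D_1)(1+X_2R_2D_2).
$$

Separating the variables $x_{ai}$ with $a\le m$ from those with $a>m$ gives

$$
L\otimes P=(V\otimes P_m)\otimes(U\otimes P_l)
$$

as $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$-modules. By (2), the two factors of $\overline T(u)$ are the actions of $T(u)$ on $\mathcal E_m(V)$ and on $\mathcal E_l^{\,m}(U)$. By the definition of the coproduct, their matrix product is the action on $\mathcal E_m(V)\otimes\mathcal E_l^{\,m}(U)$. This proves the theorem. $\qquad\blacksquare$

## 4. All parabolic subalgebras, and the skew case

The same calculation handles any number of blocks, and commuting or anticommuting variables. Nothing in this section is needed for the theorem.

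Fix $\theta=\pm1$. Let $P$ be any vector space with operators $x_{ai}$ and $\partial_{ai}$ satisfying

$$
x_{ai}x_{bj}=\theta x_{bj}x_{ai},\qquad
\partial_{ai}\partial_{bj}=\theta\partial_{bj}\partial_{ai},\qquad
\partial_{ai}x_{bj}-\theta x_{bj}\partial_{ai}=\delta_{ab}\delta_{ij}.
$$

Let $E_{ab}$ act on $P$ as $\sum_kx_{ak}\partial_{bk}$.

Fix block sizes $r=r_1+\dots+r_p$, and put $d_s=r_1+\dots+r_{s-1}$. Let $\mathfrak q$ and $\mathfrak q'$ consist of the strictly lower and strictly upper block triangular matrices. Let $L$ be any module over $\mathfrak{gl}_{r_1}\oplus\dots\oplus\mathfrak{gl}_{r_p}$. Let $M$ be the $\mathfrak{gl}_r$-module induced from $L$, with $\mathfrak q'$ acting on $L$ by zero. Define the blocks $X_s$, $\Omega_s$, $D_s$ as before, and put

$$
T_s(u)=1+X_s(u+\theta\Omega_s)^{-1}D_s .
$$

**Proposition.** *The matrix $1+X(u+\theta\Omega)^{-1}D$ acts on $(M\otimes P)_{\mathfrak q}=L\otimes P$ as*

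$$
T_1(u-\theta d_1)\,T_2(u-\theta d_2)\cdots T_p(u-\theta d_p).
$$

*Proof.* The relations (3) hold for both signs, so Steps 1 and 2 are unchanged.

In Step 3, an index $b$ in block $s$ has $d_s$ indices $a$ in earlier blocks. For these indices, $x_{bk}\partial_{ak}=\theta\partial_{ak}x_{bk}$. Hence (4) gives $u+\theta\overline\Omega=R^{-1}-N$. Here $R$ is block diagonal, with blocks $R_s=(u-\theta d_s+\theta\Omega_s)^{-1}$. The matrix $N$ is strictly upper block triangular, with blocks $N_{st}=D_sX_t$ for $s<t$.

The inverse of $R^{-1}-N$ is the finite sum $R+RNR+RNRNR+\cdots$. Therefore

$$
1+X(u+\theta\overline\Omega)^{-1}D
=1+\sum_{k\ge1}\ \sum_{s_1<\dots<s_k}(X_{s_1}R_{s_1}D_{s_1})\cdots(X_{s_k}R_{s_k}D_{s_k}),
$$

which is the expansion of the stated product. $\qquad\blacksquare$

Taking $\theta=1$, $P=P_r$, all $r_s=1$ and $\dim L=1$ gives the description for Verma modules in [KN1, Corollary 2.4]. Taking $\theta=-1$, $p=2$ and $P$ the Grassmann algebra gives the skew theorem [KN2, Theorem 2.1]. In that case the entries of each $T_s$ are even, so they act on their own tensor factor without signs.

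## Appendix. Formula (2) satisfies the Yangian relations

This known fact belongs to the definition of $\mathcal E_r$. We check it here so that nothing in the theorem or its proof depends on [KN1].

Put $G(u)=(u+\Omega)^{-1}$. On $\mathcal E_r(M)\otimes\mathbb C^r\otimes\mathbb C^r$, let $\Omega'$ and $\Omega''$ be the copies of $\Omega$ that use the first and the second factor $\mathbb C^r$. Let $\sigma$ exchange these two factors. The commutation relations of $\mathfrak{gl}_r$ say that $[\Omega',\Omega'']=\sigma(\Omega'-\Omega'')$. So for $A=u+\Omega'$ and $B=v+\Omega''$,

$$
AB\sigma-\sigma BA=(u-v)\,\sigma(\Omega'-\Omega'')=(u-v)[A,B].
$$

Multiplying by $(AB)^{-1}$ on the left and by $(BA)^{-1}$ on the right gives

$$
\sigma A^{-1}B^{-1}-B^{-1}A^{-1}\sigma=(u-v)[A^{-1},B^{-1}].
$$

In terms of entries, this is

$$
(u-v)[G_{ab}(u),G_{cd}(v)]=G_{cb}(u)G_{ad}(v)-G_{cb}(v)G_{ad}(u). \tag{5}
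$$

Now put $t(u)=XG(u)D$ and $S=XG(u)G(v)D$. The matrix $S$ is unchanged when $u$ and $v$ are exchanged, and $(u-v)S=t(v)-t(u)$. Moving derivatives to the right gives

$$
t_{ij}(u)t_{kh}(v)=\sum_{a,b,c,d}G_{ab}(u)G_{cd}(v)\,x_{ai}x_{ck}\partial_{bj}\partial_{dh}+\delta_{jk}S_{ih}. \tag{6}
$$

By (5) and (6),

$$
\begin{aligned}
(u-v)[t_{ij}(u),t_{kh}(v)]
={}&\sum_{a,b,c,d}\big(G_{cb}(u)G_{ad}(v)-G_{cb}(v)G_{ad}(u)\big)\,x_{ck}x_{ai}\partial_{bj}\partial_{dh}\\
&+\delta_{kj}\big(t_{ih}(v)-t_{ih}(u)\big)+\delta_{ih}\big(t_{kj}(u)-t_{kj}(v)\big).
\end{aligned}
$$

By (6) again, the sum in the first line equals $t_{kj}(u)t_{ih}(v)-t_{kj}(v)t_{ih}(u)$, since the two terms $\delta_{ij}S_{kh}$ cancel. The resulting identity is (1) for $T(u)=1+t(u)$. $\qquad\blacksquare$
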